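\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Exponential suppression of electroweak barrier crossing\\ at arbitrary collision energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $SU(2)$ gauge-Higgs theory, I bound the probability that a state of energy $\epsilon M_W/g^2$ with at most $\nu/g^2$ quanta crosses the sphaleron barrier within a time $T/M_W$. In the semi-classical limit it is at most $\exp[-(F_0-\nu)/g^2]$, where $F_0=\exp[-C_0(1+\epsilon)(1+T)]$ and $C_0$ is independent of the ultraviolet cutoff and of the volume. Few-particle transitions of finite duration are therefore exponentially suppressed at every multiple of the sphaleron energy. The derivation needs no spherical symmetry, valley approximation, extrapolation or choice of saddle point. It establishes that the exponent is positive, but does not give its size.
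\end{abstract}

\section{INTRODUCTION}

The classical vacua of a non-Abelian gauge theory are labelled by a winding number. Instantons ($I$)~\cite{bpst} tunnel between them, and in the electroweak theory (QFD) each such transition violates baryon plus lepton number~\cite{thooft}. The barrier has the height $M_{\rm sp}\sim\pi M_W/\alpha_W$~\cite{km}. The $I$-induced cross-section rises steeply with the collision energy $E$~\cite{re} and has the form $\exp[-(4\pi/\alpha_W)F(E/M_{\rm sp})]$. A long-standing question is whether $F$ reaches zero at some finite $E/M_{\rm sp}$.

In Ref.~\cite{ringwald}, $F$ was estimated from the $I\bar I$-valley~\cite{kr}. The process was found to become observable near 30~TeV if the valley can be trusted at small separations. Unsuppressed rates have also been advocated in Ref.~\cite{tw}.

Most later work points the other way. Bezrukov et al.~\cite{blrrt} computed the exponent $F(E,N)$ for $N\sim1/\alpha_W$ incoming particles, which had been introduced in Ref.~\cite{rst}. They worked numerically with spherically symmetric fields, extrapolated to $N=0$, and concluded that the suppression lasts up to at least 250~TeV. Khoze and Milne~\cite{khm} obtained $F\gtrsim0.7$ at all energies by adding the leading initial-state correction to the valley action. As they note, this assumes that the correction exponentiates and that further terms of the same parametric size do not overturn it. Unitarity arguments~\cite{unit} and toy models~\cite{ls} also suggest suppression at all energies. The only proof I know of concerns the quantum-mechanical analogue~\cite{bachas}.

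In this paper, I shall prove that the semi-classical exponent is positive at every energy, for sufficiently small $g^2N$ and any fixed duration of the process. The underlying picture is the familiar one that a few hard quanta do not easily feed many soft ones~\cite{soft}. What is new is a bound on this transfer which covers the exponentially small tails of the wave function and is uniform in the momenta of the quanta. The result is stated and derived in Sect.~\ref{hard}. In Sect.~\ref{open}, I shall say briefly what it leaves open.

\section{\label{hard}BARRIER CROSSING INDUCED BY FEW HARD QUANTA}

As in Ref.~\cite{blrrt}, I take the bosonic sector of QFD at $\theta_W=0$. The fields are rescaled so that $\hbar=g^2$, and $M_W=1$. Space is a periodic box of side at least 4. The constants $C$, $c$, and those implied by $\lesssim$ and $\simeq$, depend only on $M_H>0$. The $L^2$ norm is written $\|\cdot\|$.

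\subsection{Few-particle processes}

Write the Higgs doublet as a real four-vector $\phi=(1+h/2+G^at^a)v$, with $|v|=2$ and antisymmetric generators $t^a$. The potential energy of $q=(A^a_i,G^a,h)$ is
\begin{equation}
V=\int d^3x\,\Big[\tfrac14F^a_{ij}F^a_{ij}+\tfrac12|(\partial_i+A_i^at^a)\phi|^2+\tfrac1{32}M_H^2(\phi^2-4)^2\Big].
\end{equation}
An infinitesimal gauge transformation is $\delta q=\D\alpha+\alpha\cdot q$. Here $\D\alpha=(\nabla\alpha,-\alpha,0)$, and $q\mapsto\alpha\cdot q$ is a pointwise antisymmetric map, linear in $\alpha$. One has $\D^*\D=1-\Delta\equiv\omega^2$. Define $q\times P$ by $\langle\alpha,q\times P\rangle=\langle\alpha\cdot q,P\rangle$. Gauss' law for the canonical momentum $P$ then reads $\D^*P+q\times P=0$.

I impose the gauge $\D^*q=0$, i.e.\ $\nabla\cdot A=-G$. The momentum conjugate to $q$ is the projection $p$ of $P$ on this subspace, and Gauss' law gives
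\begin{equation}
\label{ham}
H=\tfrac12\langle P,P\rangle+V(q),\quad P=(1+K_q)^{-1}p,\quad K_qP=\D\omega^{-2}(q\times P).
\end{equation}
By the H\"older and Sobolev inequalities,
\begin{equation}
\label{K}
\|K_qP\|=\|q\times P\|_{H^{-1}}\lesssim\|q\|_{L^3}\|P\|\lesssim\|q\|_{H^{1/2}}\|P\|.
\end{equation}
The gauge is thus non-singular for small $\|q\|_{H^{1/2}}$, however large the energy.

Since $\langle\nabla G,A\rangle=\frac12\|G\|^2+\frac12\|\nabla\cdot A\|^2$, the quadratic part of $H$ is $\frac12\|p\|^2+\frac12\|\Omega q\|^2$, where $\Omega=\omega$ on $(A,G)$ and $\Omega^2=M_H^2-\Delta$ on $h$. Put
\begin{equation}
z=\frac{\Omega^{1/2}q-\ii\,\Omega^{-1/2}p}{\sqrt2},\qquad
|z|_s=\|\Omega^{s-1/2}z\|\simeq\|q\|_{H^s}+\|p\|_{H^{s-1}}.
\end{equation}
In units of $1/g^2$, the particle number is $\|z\|^2=|z|^2_{1/2}$ and the free-field energy is $|z|_1^2$.

To regularize, I keep the modes of $q$ and $p$ with $|k|\le\Lambda$. Then $z\in\mathbb{C}^n$ in a real eigenbasis of $\Omega$, and Hamilton's equations are $\dot z=X(z)\equiv\ii\,\partial H/\partial\bar z$.

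The cubic and quartic parts of $V$ are bounded by $C\|q\|_{L^3}\|q\|_{H^1}^2$ and $C\|q\|_{L^3}^2\|q\|_{H^1}^2$. These bounds and (\ref{K}) hold also for complex fields. Hence there is an $r\le1$, depending only on $M_H$, such that $H(z,\bar z)$ extends to a holomorphic function $H(z,\zeta)$ on $\|z\|,\|\zeta\|<5r$, where
\begin{equation}
\label{Hb}
|H(z,\zeta)|\lesssim(|z|_1+|\zeta|_1)^2,\qquad H(z,\bar z)\ge\tfrac12|z|_1^2.
\end{equation}
The number $r$ will be decreased below, always depending only on $M_H$.

A topological transition must take the field out of the ball $\|\Omega^{1/2}q\|<2r$. Indeed, in this ball $|N_{\rm CS}|\lesssim\|A\|^2_{H^{1/2}}+\|A\|^3_{L^3}\lesssim r^2$, which excludes the sphaleron for small $r$. Dispersed waves about another vacuum are excluded as well. For if $A$ and its gauge transform $A^U$ are both small in $L^3$, then so is $U^{-1}\nabla U$, and the winding number of $U$ vanishes.

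I shall bound the probability of leaving the ball, and shall use nothing about the dynamics far outside it. For $\|z\|>4r$, the function $H$ may therefore be continued in any way that leaves it real, bounded and Lipschitz.

Quantum states are entire functions $f(z)$, with
\begin{equation}
\|f\|^2=\int d\varrho(z)\,\e^{-\|z\|^2/\hbar}|f(z)|^2,\qquad d\varrho(z)=\frac{d^{2n}z}{(\pi\hbar)^n}.
\end{equation}
The Hamiltonian, anti-normally ordered, acts as
\begin{equation}
\label{toep}
\hat Hf(z)=\int d\varrho(w)\,\e^{(z-w)\cdot\bar w/\hbar}\,H(w,\bar w)f(w).
\end{equation}
Let $\Pi_{\rm out}$ project on the configurations with $\|\Omega^{1/2}q\|\ge2r$, and define
\begin{equation}
\label{prob}
\mathcal{P}(\epsilon,\nu,T)=\sum_i\big\|\Pi_{\rm out}\,\e^{-\ii T\hat H/\hbar}\,\e^{-(\hat H-\epsilon)^2/\hbar}\,|i\rangle\big\|^2 .
\end{equation}
The sum runs over all Fock basis states with at most $\nu/g^2$ quanta. The Gaussian selects the energy $E=\epsilon M_W/g^2$ with a relative width of order $g$. This is the finite-time form of the inclusive probability of Ref.~\cite{rst}, with an enlarged set of final states. As there, the classical limit $g\to0$ is taken first.

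\medskip\noindent
{\bf Theorem.} {\it There is a constant $C_0$, depending only on $M_H/M_W$, such that for all $\epsilon,\nu,T\ge0$,
\begin{equation}
\label{main}
\limsup_{g\to0}\,g^2\ln\mathcal{P}(\epsilon,\nu,T)\le\nu-\e^{-C_0(1+\epsilon)(1+T)} .
\end{equation}
This holds for every cutoff $\Lambda$, every box, and every continuation of $H$.}
\medskip

The independence of $\Lambda$ is the essential point. The quanta carry momenta of order $\epsilon/\nu$, so the few-particle limit $\nu\to0$ requires $\Lambda\to\infty$.

\subsection{Classical motion near the vacuum}

The first step shows that the particle number grows slowly at bounded energy, even under an external force which is small only in the weak norm $|\cdot|_0$. For $B\ge1$, let
\begin{equation}
\K=\{z:\ \|z\|\le r,\ |z|_1\le B\}.
\end{equation}
Define the \emph{cost} of a Lipschitz path $z:[0,t]\to\K$ as
\begin{equation}
|z(0)|_0+\int_0^t dt'\,|\dot z-X(z)|_0 .
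\end{equation}

\medskip\noindent
{\bf Lemma 1.} {\it If the cost is at most $\gamma$, with $0<\gamma\le1$, then
\begin{equation}
\|z(t)\|\le\e^{C_1B^2(1+t)}\,\gamma^{1/6},
\end{equation}
where $C_1$ depends only on $M_H$.}
\medskip

This is a quantitative relative of the uniqueness theorems for gauge fields of finite energy~\cite{uniq}. The proof uses the frequency-localized Strichartz estimates of Klainerman and Tataru~\cite{kt}, and a subdivision of time similar to that of Ref.~\cite{kotz}.

\medskip\noindent{\it Equations of motion.}
Set $u=(1+K_q^*)^{-1}P$ and $\alpha=-\omega^{-2}\D^*u$, so that $u=P+\alpha\cdot q$. Varying (\ref{ham}) gives $\langle P,\delta P\rangle=\langle u,\delta p\rangle-\langle\alpha\cdot P,\delta q\rangle$. With $\Pi$ the orthogonal projector on the retained modes, the vector field $X$ is therefore
\begin{align}
\dot q&=p+\Pi(\alpha\cdot q),\nonumber\\
\dot p&=-\Omega^2q+\Pi(\alpha\cdot P+q^2+q^3+q\,\partial q),\label{eom}\\
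\omega^2\alpha&=q\times P-\D^*(\alpha\cdot q).\nonumber
\end{align}
Here $q^2$, $q^3$ and $q\,\partial q$ stand for sums of such monomials with constant coefficients, and $\partial$ is a spatial derivative. The path thus obeys $\dot z=\ii\Omega z+R$, where $R$ is the sum of the non-linear terms and of the force $\dot z-X(z)$.

\medskip\noindent{\it Momentum shells.}
For $\lambda=1,2,4,\dots$, let $u_\lambda$ be the part of a function $u$ with $\lambda\le\omega(k)<2\lambda$. Consider a time interval $J$ of length $\tau\le B^{-2}$, starting at $t_0$, and set
\begin{equation}
W_\lambda=|z_\lambda(t_0)|_0+\int_Jdt\,|R_\lambda|_0,\qquad Y_\lambda=\sup_J|z_\lambda|_0 .
\end{equation}
Then $Y_\lambda\le W_\lambda$ and $Y_\lambda\lesssim B/\lambda$. Define
\begin{equation}
e_\lambda=\gamma^{1/6}\lambda^{-2/3}+\gamma,
\end{equation}
and let $\kappa$ be the least number $\ge B$ such that $W_\lambda\le\kappa e_\lambda$ for all $\lambda$. Since $\min(\kappa\gamma,B/\lambda)\le\kappa\gamma^{1/3}\lambda^{-2/3}$, one has
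\begin{equation}
\label{Y}
Y_\lambda\lesssim\kappa\,\gamma^{1/6}\lambda^{-2/3}.
\end{equation}
I claim that the non-linear terms contribute to $W_\lambda$ at most
\begin{equation}
\label{claim}
C\,(\tau B^2)^{1/2}\,\kappa\,e_\lambda .
\end{equation}

\medskip\noindent{\it Terms other than $q\,\partial q$.}
Let $[u]_s=\sup_\lambda\lambda^s\|u_\lambda\|$. Bernstein's inequalities read $\|u_\mu\|_{L^\infty}\lesssim\mu^{3/2}\|u_\mu\|$ and $\|(uw)_\mu\|\lesssim\mu^{3/2}\|u\|\|w\|$. Apply the first to factors in widely separated shells and the second to factors in comparable shells. Summing the geometric series gives
\begin{equation}
[uw]_{a+b-3/2}\lesssim[u]_a[w]_b\qquad(a,b<3/2,\ a+b>0).
\end{equation}
The last line of (\ref{eom}) now yields
\[
[\alpha]_{7/6}\lesssim[q]_{2/3}\|P\|+[q]_{1/2}[\alpha]_{7/6}.
\]
The left-hand side is finite, because $\alpha\in H^1$ and $q$ is a trigonometric polynomial, so that $\alpha\in H^2$. For small $r$ the last term is absorbed, and $[\alpha]_{7/6}\lesssim B[q]_{2/3}$. Using $\|P\|,[q]_1\lesssim B$, $[q]_{1/2}\lesssim1$ and $[q^2]_{1/2}\lesssim B^2$, one finds
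\begin{equation}
[\alpha\cdot q]_{2/3}+[\alpha\cdot P+q^2+q^3]_{-1/3}\lesssim B^2[q]_{2/3}.
\end{equation}
By (\ref{Y}), these terms contribute at most $C\tau B^2\kappa e_\lambda$ to $W_\lambda$.

\medskip\noindent{\it Products of free waves.}
The remaining term requires an average over time. Let $u=\e^{\pm\ii t\Omega}u(0)$ have its momenta in the shell $\lambda$ and in a cube of side $\mu$, where $1\le\mu\lesssim\lambda$. On a unit time interval, for fixed $0<\theta<1$,
\begin{equation}
\label{str}
\|u\|_{L_t^{2/\theta}L_x^{2/(1-\theta)}}\lesssim(\mu\lambda)^{\theta/2}\|u(0)\|.
\end{equation}
By the abstract Strichartz theorem~\cite{keel}, this follows from boundedness on $L^2$ and the bound $C\mu\lambda/|t|$, for $|t|\le1$, on the kernel of the propagator smoothly localized to the cube.

The kernel bound is trivial for $\lambda=1$. For $\lambda\ge2$, subdivide so that the cube has side $c\mu$ with $c$ small, and consider infinite space first. In the two directions orthogonal to the centre of the cube, the Hessian of $\Omega(k)$ is $\simeq1/\lambda$. Stationary phase in these directions gives $\lambda/|t|$, and the third integration gives $\mu$. For $|x|\ge2$ the kernel is $\lesssim\mu^3(\mu|x|)^{-4}$, by integration by parts, since $|\nabla_k\Omega|<1$. The sum over periodic images therefore preserves the bound, uniformly in the box.

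For free waves $u_\mu$, $w_\lambda$, etc., of unit $L^2$ norm, (\ref{str}) implies
\begin{align}
\|u_\mu w_\lambda\|_{L^2_{t,x}}&\lesssim\mu^{7/8}\lambda^{1/8}&&(\mu\le\lambda/8),\label{lh}\\
\|(u_\lambda w_{\lambda'})_\mu\|_{L^2_{t,x}}&\lesssim(\mu\lambda)^{1/2}&&(\mu\lesssim\lambda\simeq\lambda').\label{hh}
\end{align}
For (\ref{lh}), cut $w_\lambda$ into cubes of side $\mu$. The products with $u_\mu$ have boundedly overlapping momentum supports, so they add in square. To each, apply H\"older's inequality with $\theta=3/4$ for $u_\mu$ and $\theta=1/4$ for the piece of $w_\lambda$. For (\ref{hh}), cut both factors. Each cube pairs with a bounded number of others, and one uses $\theta=1/2$ and the Cauchy-Schwarz inequality.

These estimates carry over to the actual path. Given two shells $\lambda_1,\lambda_2$, divide $J$ into $\lesssim W_{\lambda_1}/Y_{\lambda_1}+W_{\lambda_2}/Y_{\lambda_2}$ intervals, on each of which $\int|R_{\lambda_j}|_0\le Y_{\lambda_j}$ for $j=1,2$. On such an interval, Duhamel's formula writes $q_{\lambda_j}$ as a superposition of time-truncated free waves of total amplitude $\lesssim Y_{\lambda_j}$. Use Minkowski's inequality there, and add the intervals in square. Then (\ref{lh}) and (\ref{hh}) hold for $q_{\lambda_1}q_{\lambda_2}$, with the right-hand sides multiplied by
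\begin{equation}
\label{tr}
(W_{\lambda_1}Y_{\lambda_1})^{1/2}Y_{\lambda_2}+(W_{\lambda_2}Y_{\lambda_2})^{1/2}Y_{\lambda_1}.
\end{equation}

\medskip\noindent{\it The term $q\,\partial q$.}
In the contribution to $W$, the derivative costs at most the larger input momentum. The norm $|\cdot|_0$ divides by the output momentum, and the time integral gives $\tau^{1/2}$.

Inputs $\mu\le\lambda/8$ feed only the shells $\lambda/2$, $\lambda$ and $2\lambda$. The factor (\ref{tr}) is at most $2(W_\mu Y_\mu W_\lambda Y_\lambda)^{1/2}$, and $e_\mu\le(\lambda/\mu)^{2/3}e_\lambda$. The contribution is thus bounded by a constant times
\begin{equation}
\tau^{1/2}\mu^{7/8}\lambda^{1/8}\,\kappa B\Big(\frac{e_\mu e_\lambda}{\mu\lambda}\Big)^{1/2}
\le(\tau B^2)^{1/2}\Big(\frac\mu\lambda\Big)^{1/24}\kappa e_\lambda .
\end{equation}
The sum over $\mu$ obeys (\ref{claim}).

Now let inputs $\lambda\simeq\lambda'$ feed the shell $\mu\lesssim\lambda$. Insert the two terms of $W_\lambda\le\kappa e_\lambda$ in (\ref{tr}). With the first, use (\ref{Y}) under the square root. Everywhere else, use $Y\lesssim B/\lambda$. The contribution to $W_\mu$ is then $\lesssim a_1+a_2$, with
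\begin{equation}
a_1=\tau^{1/2}B\kappa\,\gamma^{1/6}\mu^{-1/2}\lambda^{-1/6},\qquad
a_2=\tau^{1/2}B^{3/2}(\kappa\gamma/\mu)^{1/2}.
\end{equation}
By Bernstein's inequality it is also $\lesssim a_3=\tau B^2\mu^{1/2}/\lambda$. Hence it is $\lesssim a_1+a_2^{3/4}a_3^{1/4}$, where
\begin{equation}
a_2^{3/4}a_3^{1/4}=(\tau B^2)^{5/8}(B\kappa)^{3/8}\,\gamma^{3/8}\mu^{-1/2}\,(\mu/\lambda)^{1/4}.
\end{equation}
Here $(B\kappa)^{3/8}\le\kappa$ and $\gamma^{3/8}\mu^{-1/2}=(\gamma^{1/6}\mu^{-2/3})^{3/4}\gamma^{1/4}\le e_\mu$. The sums of both terms over $\lambda\gtrsim\mu$ obey (\ref{claim}), which proves the claim.

\medskip\noindent{\it Iteration.}
Take $\tau\le c/B^2$, with $c$ so small that (\ref{claim}) is at most $\kappa e_\lambda/2$. Suppose $|z_\lambda(t_0)|_0\le\kappa_0e_\lambda$ with $\kappa_0\ge B$. The force contributes at most $\gamma\le e_\lambda$ to $W_\lambda$. Thus $\kappa\le\kappa_0+1+\kappa/2$, and so $\kappa\le4\kappa_0$.

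At $t_0=0$ one may take $\kappa_0=B$. After $j\le1+tB^2/c$ steps, (\ref{Y}) gives
\begin{equation}
\|z(t)\|^2\lesssim\sum_\lambda\lambda Y_\lambda^2\lesssim16^{\,j}B^2\gamma^{1/3}\sum_\lambda\lambda^{-1/3}.
\end{equation}
This proves Lemma 1.

\subsection{Quantum tails}

Lemma 1 does not yet exclude tunneling. To control it, I turn the least cost of reaching a point into an exponential weight on phase space, much as one does for weakly perturbed stochastic systems~\cite{fw}. Exponential weights are a standard tool of analytic microlocal analysis~\cite{micro}. Exponential bounds on particle numbers are also known for non-relativistic mean-field bosons~\cite{grp}.

\medskip\noindent{\it The weight.}
Fix
\begin{equation}
\label{par}
B^2=16(1+\epsilon),\qquad\gamma=(r/8)^6\,\e^{-6C_1B^2(2+T)}.
\end{equation}
For $z\in\K$ and $0\le t\le T+1$, let $d(z,t)$ be the infimum of the cost over the paths in $\K$ that reach $z$ at time $t$. It has the following properties.
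\begin{itemize}
\item By Lemma 1, $d\ge\gamma$ whenever $\|z\|\ge r/4$.
\item $d$ does not increase along classical trajectories inside $\K$, and $d(z,0)=|z|_0$.
\item $|d(z,t)-d(z',t)|\le|z-z'|_0$. Since $\K$ is convex, the end of a path can be replaced by an arbitrarily fast straight segment.
\item $d$ is Lipschitz in $t$ with constant $\sup_\K|X|_0$. To see this, prolong a path by a constant piece, or shorten it and use the previous item. By (\ref{Hb}) and Cauchy's estimate, this constant is $\lesssim B^2$, because $|\cdot|_0$ and $|\cdot|_1$ are dual norms.
\end{itemize}
Extend $d$ to $\mathbb{C}^n$ as $\inf_{w\in\K}[d(w,t)+|z-w|_0]$, which keeps both Lipschitz constants, and put
\begin{equation}
\Theta_0=\min\big\{1,\ \max\{d/\gamma,\ 4\|z\|/r-1\}\big\}.
\end{equation}
Then $\Theta_0=1$ for $\|z\|\ge r/2$. On $\K$ one has $\Theta_0=\min\{1,d/\gamma\}$, by the first item.

Smooth $\Theta_0$ by convolution in $(z,t)$, one-sidedly in $t$, over a sufficiently small scale, which may depend on $\Lambda$ and the box. Write $\partial=\partial/\partial z$ from now on, and let $X\Theta$ denote the derivative along $X$. With $\ell=C/\gamma$, the resulting function on $\mathbb{C}^n\times[0,T]$ satisfies
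\begin{align}
&\Theta=1\ \ \text{for}\ \ \|z\|\ge3r/4,\qquad\Theta(z,0)\le\tfrac18+\ell\|z\|,\label{w1}\\
&\|\partial\Theta\|\le\ell,\qquad|\partial\Theta|_1\le\ell(1+|z|_1),\qquad|\dot\Theta|\le\ell B^2,\label{w2}\\
&T(\dot\Theta+X\Theta)\le\tfrac18\ \ \text{for}\ \ \|z\|\le r,\ |z|_1\le B/2.\label{w3}
\end{align}
For (\ref{w3}), note that $\dot\Theta_0+X\Theta_0\le0$ almost everywhere inside $\K$. The commutator of $X$ with the smoothing, applied to $\Theta_0$, tends to zero uniformly with the smoothing scale.

For $0<\beta\le r/(4\ell)$, set $\Phi=\beta\Theta$ and
\begin{equation}
\|f\|_\Phi^2=\int d\varrho\;\e^{(\Phi-\|z\|^2)/\hbar}|f|^2,\qquad H_\Phi(z)=H(z,\bar z-\partial\Phi).
\end{equation}
The next lemma is a local version of a known formula~\cite{micro}. I include the proof, since $H$ is analytic only near the vacuum.

\medskip\noindent
{\bf Lemma 2.} {\it For every state $f$,
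$\|\hat Hf-H_\Phi f\|_\Phi\le C'\sqrt\hbar\,\|f\|_\Phi$.
The constant $C'$ may depend on the regularization and on $\Phi$, but not on $\hbar$ or $t$.}
\medskip

Let $b=\int_0^1ds\,\partial\Phi(w+s(z-w))$. Then $\|b\|\le r/4$ and $\Phi(z)-\Phi(w)=2\,{\rm Re}\,(z-w)\cdot b$. Let $0\le\chi\le1$ be a smooth function of $z-w$, equal to 1 for $\|z-w\|\le r$ and to 0 for $\|z-w\|\ge2r$.

In (\ref{toep}), deform the surface $\zeta=\bar w$ into $\zeta=\bar w-\chi b$. Since $\partial\Phi$ vanishes outside the ball of radius $r$, only points with $\|w\|\le3r$ are moved. There the form $\e^{(z-w)\cdot\zeta/\hbar}H(w,\zeta)f(w)\,d^nw\,d^n\zeta$ is holomorphic and hence closed, so the integral is unchanged.

The same integral with $H$ replaced by 1 equals $f(z)$. Therefore $(\hat H-H_\Phi)f(z)$ is the deformed integral with the factor $H(w,\zeta)-H_\Phi(z)=O(\|z-w\|)$ and a bounded Jacobian. Including the weights in the norm, the real part of the exponent is $1/\hbar$ times
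\begin{equation}
-\tfrac12\|z-w\|^2+(1-\chi)\,{\rm Re}\,(z-w)\cdot b\le-\tfrac14\|z-w\|^2 .
\end{equation}
Since $\int d\varrho(w)\,\|w\|\,\e^{-\|w\|^2/4\hbar}=O(\sqrt\hbar)$, Young's inequality proves Lemma 2.

\medskip\noindent{\it Growth of the weighted norm.}
The energy filter in (\ref{prob}) commutes with the evolution, so the two may be applied together. For $0\le s\le1$, let
\begin{equation}
f_s=\exp\big[-s\big(\ii T\hat H+(\hat H-\epsilon)^2\big)/\hbar\big]\,|i\rangle,
\end{equation}
and evaluate $\Phi$ at the time $sT$. Apply Lemma 2 once for $\hat H$ and twice for $(\hat H-\epsilon)^2$. As $H_\Phi$ is bounded, this gives
\begin{align}
\hbar\,\frac{d}{ds}\|f_s\|_\Phi^2&\le\big(\sup_z\Gamma+O(\sqrt\hbar)\big)\|f_s\|_\Phi^2,\label{gr}\\
\Gamma&=T(\dot\Phi+2\,{\rm Im}\,H_\Phi)-2\,{\rm Re}\,(H_\Phi-\epsilon)^2.\nonumber
\end{align}
For $\|z\|\ge r$, the weight is constant and $H_\Phi=H$ is real, so $\Gamma\le0$.

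For $\|z\|\le r$, put $m=(1+|z|_1)^2$. By (\ref{Hb}) and (\ref{w2}), the function $y\mapsto H(z,\bar z-y\,\partial\Theta)$ is holomorphic and $\lesssim m$ in modulus on the disc $|y|\le r/\ell$. Cauchy's estimates give
\begin{equation}
|H_\Phi-H|\lesssim\beta\ell m,\qquad|2\,{\rm Im}\,H_\Phi-\beta X\Theta|\lesssim\beta^2\ell^2m.
\end{equation}
Moreover, $-2\,{\rm Re}\,(H_\Phi-\epsilon)^2\le-(H-\epsilon)^2+2|H_\Phi-H|^2$. There are two cases.

If $|z|_1\le B/2$, then $m\le B^2$, and (\ref{w3}) implies
\begin{equation}
\Gamma\le\beta/8+C(1+T)\beta^2\ell^2B^4.
\end{equation}
If $|z|_1\ge B/2$, the energy filter takes over. Here $B^2\le4m$, and (\ref{Hb}) and (\ref{par}) give $H-\epsilon\ge|z|_1^2/4\ge m/9$. Thus
\begin{equation}
\Gamma\le CT\beta\ell m-(1/81-C\beta^2\ell^2)\,m^2 .
\end{equation}
Now choose
\begin{equation}
\label{beta}
\beta=\frac{c}{(1+T)\,\ell^2B^4}
\end{equation}
with $c$ small. Then $\Gamma\le\beta/4$ everywhere.

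\medskip\noindent{\it End of the proof.}
By (\ref{w1}) and (\ref{beta}),
\[
\Phi(z,0)\le\beta/8+\beta^2\ell^2/2+\|z\|^2/2\le\beta/4+\|z\|^2/2.
\]
A state with $N$ quanta is a homogeneous polynomial of degree $N$. Rescaling $z$ therefore gives $\|f_0\|_\Phi^2\le2^{n+N}\e^{\beta/4\hbar}$.

The $q$-marginal of $\e^{-\|z\|^2/\hbar}|f_1|^2d\varrho$ is the probability distribution of $q$, convolved with a centred Gaussian. With probability at least $1/2$, adding this Gaussian does not decrease $\|\Omega^{1/2}q\|$. Furthermore, $\|\Omega^{1/2}q\|\ge2r$ implies $\|z\|\ge r$, where $\Phi=\beta$. Hence, by (\ref{gr}),
\begin{equation}
\|\Pi_{\rm out}f_1\|^2\le2\,\e^{-\beta/\hbar}\|f_1\|_\Phi^2
\le2^{n+1}\exp\Big[\frac{\nu\ln2-\beta/2+O(\sqrt\hbar)}{\hbar}\Big].
\end{equation}
The sum in (\ref{prob}) has at most $(1+\nu/\hbar)^n$ terms, so it does not affect the exponent. Finally, (\ref{par}) and (\ref{beta}) show that $\beta/2\ge\e^{-C_0(1+\epsilon)(1+T)}$, with $C_0$ depending only on $M_H$. This proves (\ref{main}).

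\subsection{A critical energy for QFD-instantons?}

Write $\mathcal{P}\sim\exp[-(4\pi/\alpha_W)F_T(\epsilon,\nu)]$. Since (\ref{main}) is uniform, the cutoff and the box can be removed before the few-particle limit is taken:
\begin{equation}
\label{F}
\liminf_{\nu\to0}F_T(\epsilon,\nu)\ge\frac{\e^{-C_0(1+\epsilon)(1+T)}}{16\pi^2}>0 .
\end{equation}
Thus there is no critical value of $E/M_{\rm sp}$ at which a few-particle transition of finite duration becomes unsuppressed. For such transitions, this extends the conclusion of Ref.~\cite{blrrt} from about $30\,M_{\rm sp}$ to all finite $E/M_{\rm sp}$. It also extends it from spherical waves to arbitrary fields, colliding beams included.

There is a classical counterpart. Rebbi and Singleton~\cite{rs} asked whether solutions that pass over the barrier can have arbitrarily few incoming particles. A solution with energy $\epsilon$ and initial particle number $\nu$ has cost $\lesssim\sqrt\nu$. By (\ref{Hb}), it stays in $\K$ until $\|z\|$ reaches $r$. Lemma 1 then shows that crossing within the time $T$ requires
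\begin{equation}
\nu\ge\e^{-C(1+\epsilon)(1+T)} .
\end{equation}
At bounded energy and duration, the answer is therefore negative.

\section{\label{open}SLOW PROCESSES AND FINITE COUPLING}

The result has three limitations.

First, the duration $T$ is arbitrary, but it is held fixed as $g\to0$ and $\nu\to0$. This covers processes on the time scale $1/M_W$ of the sphaleron, such as those computed in Ref.~\cite{blrrt}. It does not cover a hypothetical process whose duration grows at least like $\ln(1/\nu)$. A bound uniform in $T$ would need global dispersive estimates, which I have not obtained. The bound is not uniform in $\epsilon$ either.

Second, the theorem concerns the semi-classical limit of the regularized theory. To pass from (\ref{F}) to a collision of exactly two particles, one uses that the two-particle probability is bounded by the inclusive one, because spectators may be added to the initial state~\cite{rst,ls}. This step interchanges the limits $g\to0$ and $\Lambda\to\infty$. It is common to this work and Ref.~\cite{blrrt}, as is the neglect of fermions and hypercharge, and I have not proved it.

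Third, $C_0$ has not been evaluated, and (\ref{F}) is surely far below the true exponent. It gives no useful number at $\alpha_W\approx1/30$, where Ref.~\cite{blrrt} remains the quantitative guide to collider rates.

\end{document}
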